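\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\N{\mathbb{N}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\cA{\mathcal{A}}
\newcommand\cP{\mathcal{P}}
\newcommand\sA{\mathscr{A}}
\newcommand\sC{\mathscr{C}}
\newcommand\sD{\mathscr{D}}
\newcommand\sH{\mathscr{H}}
\newcommand\sU{\mathscr{U}}
\newcommand\bF{\mathbf{F}}
\newcommand\bG{\mathbf{G}}
\newcommand\bS{\mathbf{S}}
\newcommand\sE{\mathsf{E}}
\newcommand\sF{\mathsf{F}}
\newcommand\trunc{\mathrm{tr}}
\newcommand\ol{\overline}
\newcommand\smallpic[1]{\begin{tikzpicture}[>=stealth,baseline={([yshift=-.5ex]current bounding box.center)}]#1\end{tikzpicture}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
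\DeclareMathOperator{\id}{id}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\begin{document}

\title[Truncated Heisenberg and Kac--Moody 2-categories]{A short proof of the equivalence between truncated Heisenberg and Kac--Moody 2-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Queffelec, Savage and Yacobi showed that a truncation of Khovanov's Heisenberg 2-category and a truncation of the categorified quantum group of type $A_\infty$ are both equivalent to a diagrammatic 2-category $\sA$ built on Young's lattice.  We give a short proof of their theorem.  One reduction to the vacuum object controls the 2-morphisms both of $\sA$ and of the Heisenberg truncation.  The equivalence between these can then be defined so that the image of a diagram depends only on its boundary, and no relation has to be verified by computation.  Young's seminormal form recovers the original 2-functor, including its coefficients.
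\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

The space of symmetric functions is at once the Fock space of the Heisenberg algebra and the basic representation of $\fsl_\infty$.  The passage between these two actions is the principal realization \cite[Ch.~14]{Kac90}.  Each of the two algebras has a diagrammatic categorification: a 2-category $\sH$ coming from the work of Khovanov \cite{Kho14}, and the 2-category $\sU$ of Khovanov--Lauda and Rouquier \cite{KL10,Rou08,CL15}.

In \cite{QSY18}, Queffelec, Savage and Yacobi lifted the principal realization to these 2-categories.  Killing the negative objects of $\sH$ and splitting idempotents gives a 2-category $\sH^\trunc$, which has a distinguished summand $\sH_\epsilon$.  Killing the objects of $\sU$ that are not weights of the basic representation and passing to degree zero gives a 2-category $\sU_0$.  Their main result \cite[Theorems~4.4 and~6.7]{QSY18} consists of explicit equivalences
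\[
  \sU_0 \xleftarrow{\ \simeq\ } \sA \xrightarrow[\bS]{\ \simeq\ } \sH_\epsilon,
\]
where $\sA$ is a 2-category of diagrams whose regions are labeled by partitions.  The left arrow is a comparison of presentations.  Most of the work lies in the right arrow.  There, $\bS$ is given by formulas on generators, and the relations of $\sA$ are checked one at a time.  This takes a series of diagrammatic lemmas, the spectrum of the Jucys--Murphy elements, and three identities derived from the hook length formula.  The proof that $\bS$ is an equivalence also uses a spanning theorem for closed Heisenberg diagrams and a separate study of the 2-morphisms of $\sA$.

The goal of this paper is to prove the same result (Theorems~\ref{theo:U} and~\ref{theo:main}), for the same 2-functor (Proposition~\ref{prop:formulas}), without those ingredients.  The argument has two steps.

First, $\sA$ satisfies a colored form of the Heisenberg relation, so the two sides can be treated together.  In either one, a closed diagram drawn in the \emph{vacuum} (the object $\varnothing$ or $0$) is a scalar.  By adjunction, a 2-functor that is bijective on these scalars is bijective on the 2-morphisms out of any 1-morphism passing through the vacuum (Proposition~\ref{prop:criterion}).  In $\sA$ and in $\sH_\epsilon$, every 1-morphism is a retract of one that does so.  In particular, 2-morphisms of $\sH_\epsilon$ are just homomorphisms of modules for symmetric groups.

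Second, the branching rule says that each step in Young's lattice takes a simple module to a simple module.  Once we fix an isomorphism for each step, any two paths with the same endpoints are related by a preferred 2-isomorphism of $\sH_\epsilon$.  We let $\bS$ send \emph{every} diagram between the two paths to this 2-isomorphism.  Each relation of $\sA$ equates two diagrams with the same boundary, so it is preserved.  The first step, now applied to $\bS$, shows that $\bS$ is an equivalence.

We use the definitions of \cite{QSY18} but none of its results.  Beyond elementary facts about partitions and group algebras, we quote Khovanov's action by induction and restriction, the branching rule, and Tits' word theorem for $S_n$.  Young's seminormal form is needed only to compute the coefficients of $\bS$.  Two short arguments are those of \cite{QSY18} in substance and are included for completeness: the comparison with $\sU_0$ in Section~\ref{subsec:U} and the shift of labels in Section~\ref{sec:K}.

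Several ideas used here have earlier sources.  Reduction to a highest weight object by adjunction and commutation goes back to Chuang and Rouquier \cite{CR08,Rou08}, and a similar reduction appears in \cite[\S2.1]{Kho14}.  Controlling a diagrammatic category by evaluating its closed diagrams is a standard method for planar algebras; see, for example, \cite{BMPS12}.  The Heisenberg case of Proposition~\ref{prop:vacuum} also follows from \cite[Prop.~3]{Kho14}, and Proposition~\ref{prop:H}\ref{H:ff} is close to the level one case of Brundan's description of cyclotomic quotients \cite[Theorem~1.7]{Bru18}.

Among later papers, the closest is that of Brundan, Savage and Webster \cite{BSW20}.  They compare Heisenberg and Kac--Moody actions, and their cyclotomic quotients, in far greater generality, by extending the explicit isomorphisms of \cite{BK09,Rou08} to the whole 2-category.  Our shortcut depends on semisimplicity and does not recover their results.  Koshida \cite{Kos23} has realized Khovanov's relations in a planar algebra on Young's lattice, and Savage \cite{Sav26} has proved a full faithfulness theorem for the Temperley--Lieb tower by means of a basis theorem.

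Section~\ref{sec:prelim} fixes notation, and Sections~\ref{sec:A} and~\ref{sec:H} introduce the 2-categories.  The two steps above are carried out in Sections~\ref{sec:vacuum} and~\ref{sec:equiv}.  Section~\ref{sec:K} deduces the Grothendieck group of $\sH^\trunc$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebraic preliminaries} \label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Partitions and weights}

We work over $\Q$.  Let $\alpha_i$ and $h_i$, $i \in \Z$, be the simple roots and coroots of $\fsl_\infty$.  Call $i$ and $j$ \emph{distant} if $|i-j|>1$, that is, if $\langle h_i,\alpha_j \rangle = 0$.

The \emph{content} of a box of a Young diagram is its column number minus its row number.  We identify a partition with the weight $\Lambda_0 - \sum \alpha_i$, where $i$ runs over the contents of its boxes.  The set $\cP$ of partitions is then the set of weights of the basic representation.  For $\lambda \in \cP$ we have $\langle h_i,\lambda \rangle \in \{-1,0,1\}$, and
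\begin{equation} \label{eq:weights}
  \lambda - \alpha_i \in \cP \iff \langle h_i,\lambda \rangle = 1,
  \qquad
  \lambda + \alpha_i \in \cP \iff \langle h_i,\lambda \rangle = -1.
\end{equation}
In the first case, $\lambda - \alpha_i$ is the partition $\lambda \boxplus i$ obtained by adding a box of content $i$.

\subsection{Modules for symmetric groups}

Let $A_n = \Q S_n$ and $s_k = (k,k+1)$.  The algebra $A_n$ is split semisimple, with simple modules $V_\lambda$, $\lambda \vdash n$.  Write $d_\lambda$ and $\chi_\lambda$ for the dimension and character of $V_\lambda$, and $e_\lambda = \frac{d_\lambda}{n!} \sum_{g \in S_n} \chi_\lambda(g^{-1}) g$ for its central idempotent.  If $\lambda \vdash n$ and $\mu = \lambda \boxplus i$, the branching rule and Frobenius reciprocity give
\begin{equation} \label{eq:branching}
  e_\lambda V_\mu \cong V_\lambda,
  \qquad
  e_\mu A_{n+1} \otimes_{A_n} V_\lambda \cong V_\mu.
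\end{equation}

\subsection{Conventions for 2-categories and diagrams} \label{subsec:diagrams}

All 2-categories and 2-functors are linear.  We allow finite formal direct sums of objects and of 1-morphisms.  Morphisms between sums are matrices, so it is enough to consider the summands.  Horizontal composition is written as juxtaposition and vertical composition as $\circ$.  A 1-morphism $W$ also stands for its identity 2-morphism, and $\Hom(W,W')$ is a space of 2-morphisms.  A 2-functor is an \emph{equivalence} if it induces equivalences of morphism categories and every object of the target is equivalent to one in the image.

We consider planar diagrams of oriented colored strands with transverse double crossings, up to isotopy.  Their regions are labeled according to one of the following two schemes.
\begin{center}
\smallskip
\begin{tabular}{l|ccccc}
   & colors & labels & effect of $\sF_i$ & allowed labels & vacuum $o$ \\ \hline
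  Young & $\Z$ & weights & $\lambda \mapsto \lambda - \alpha_i$ & $\cP$ & $\varnothing$ \\
  Heisenberg & one color & integers & $n \mapsto n+1$ & $\N$ & $0$
\end{tabular}
\smallskip
\end{center}
Here $\sF_i$ is an upward strand of color $i$, and the table shows how the label changes on passing it from right to left.  A downward strand $\sE_i$ has the opposite effect.  A \emph{word} $W = W1_x$ is a sequence of such letters with rightmost label $x$.  A word or diagram is \emph{admissible} if all its labels are allowed.  The \emph{2-category of admissible diagrams} has the allowed labels as objects, words as 1-morphisms, and linear combinations of diagrams as 2-morphisms, with all inadmissible words and diagrams set equal to zero.

Every diagram is a vertical composite of \emph{layers} $U \gamma W$, where $U,W$ are words and $\gamma$ is one of
\begin{gather*}
  \sigma_{ij} = \smallpic{\draw[->] (0,0) -- (.45,.45); \draw[->] (.45,0) -- (0,.45);} \colon \sF_i\sF_j \to \sF_j\sF_i,
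  \qquad
  \eta_i = \smallpic{\draw[->] (0,0) -- (0,-.1) arc (180:360:.22) -- (.44,0);} \colon 1 \to \sE_i\sF_i,
  \qquad
  \zeta_i = \smallpic{\draw[->] (0,0) -- (0,.1) arc (180:0:.22) -- (.44,0);} \colon \sF_i\sE_i \to 1,
  \\
  \eta'_i = \smallpic{\draw[<-] (0,0) -- (0,-.1) arc (180:360:.22) -- (.44,0);} \colon 1 \to \sF_i\sE_i,
  \qquad
  \zeta'_i = \smallpic{\draw[<-] (0,0) -- (0,.1) arc (180:0:.22) -- (.44,0);} \colon \sE_i\sF_i \to 1.
\end{gather*}
A \emph{permutation diagram} is a composite, possibly empty, of layers $U\sigma_{ij}W$ in which all letters point upward.  The two sideways crossings are
\begin{align}
  \rho_{ij} &= (\sE_i\sF_j\zeta_i) \circ (\sE_i\sigma_{ij}\sE_i) \circ (\eta_i\sF_j\sE_i) \colon \sF_j\sE_i \to \sE_i\sF_j, \label{eq:rho} \\
  \tau_{ij} &= (\zeta'_i\sF_j\sE_i) \circ (\sE_i\sigma_{ji}\sE_i) \circ (\sE_i\sF_j\eta'_i) \colon \sE_i\sF_j \to \sF_j\sE_i. \notag
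\end{align}
By isotopy invariance, a word $W$ is biadjoint to the word $W^*$ obtained by reversing it and exchanging $\sE$ with $\sF$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The 2-category \texorpdfstring{$\sA$}{A}} \label{sec:A}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Definition}

The 2-category $\sA$ of \cite[\S4.1]{QSY18} is the 2-category of admissible diagrams in the Young scheme, modulo the following local relations, in which $i,j,k$ are pairwise distant:
\begin{gather}
  \sigma_{ji} \circ \sigma_{ij} = \id,
  \quad
  (\sigma_{jk}\sF_i) \circ (\sF_j\sigma_{ik}) \circ (\sigma_{ij}\sF_k) = (\sF_k\sigma_{ij}) \circ (\sigma_{ik}\sF_j) \circ (\sF_i\sigma_{jk}), \label{A:cox} \\
  \rho_{ij} \circ \tau_{ij} = \id, \qquad \tau_{ij} \circ \rho_{ij} = \id, \label{A:mixed} \\
  \eta_i \circ \zeta'_i = \id_{\sE_i\sF_i}, \qquad \eta'_i \circ \zeta_i = \id_{\sF_i\sE_i}, \label{A:saddle} \\
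  \zeta'_i \circ \eta_i = \id_{1_\lambda} \ \text{ if } \lambda - \alpha_i \in \cP,
  \qquad
  \zeta_i \circ \eta'_i = \id_{1_\lambda} \ \text{ if } \lambda + \alpha_i \in \cP. \label{A:circle}
\end{gather}

\begin{lem} \label{lem:adm}
  The following hold in the Young scheme.
  \begin{enumerate}
    \item \label{adm:words} If $|i-j|=1$, none of $\sE_i\sF_j$, $\sF_j\sE_i$, $\sE_i\sE_i$, $\sE_i\sE_j\sE_i$ has an admissible labeling.
    \item \label{adm:cross} In an admissible diagram, strands that cross have distant colors.
    \item \label{adm:rel} If one of the relations \eqref{A:cox}--\eqref{A:circle} has admissible source, then both of its sides are admissible diagrams.
  \end{enumerate}
\end{lem}

\begin{proof}
  We use \eqref{eq:weights} throughout.  If $\sE_i\sF_j$ were admissible with middle label $\mu$, then $h_i$ would take the value $-2$ on the partition $\mu + \alpha_j$.  The case of $\sF_j\sE_i$ is the same with signs reversed.  If $\sE_i1_\lambda$ is admissible, then $h_i$ takes the values $1$ and $0$ on $\lambda+\alpha_i$ and $\lambda+\alpha_i+\alpha_j$, so $\sE_i$ cannot be applied to either.  This proves \ref{adm:words}.

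  The labels around a crossing are $\lambda$, $\lambda-\alpha_i$, $\lambda-\alpha_j$, $\lambda-\alpha_i-\alpha_j$.  If all are partitions, then $h_i$ takes the value $1$ on both $\lambda$ and $\lambda-\alpha_j$, which gives \ref{adm:cross}.

  Exchanging adjacent letters of distant colors preserves the admissibility of a word.  This gives \ref{adm:rel} for \eqref{A:cox} and \eqref{A:mixed}.  The diagrams in \eqref{A:saddle} enclose no region, and in \eqref{A:circle} the enclosed label is a partition by hypothesis.
\end{proof}

\subsection{Comparison with the categorified quantum group} \label{subsec:U}

Let $\sU$ be the 2-category of \cite[\S2]{CL15} in type $A_\infty$, with scalars $t_{ij} = r_i = 1$ and $s_{ij}^{pq} = 0$.  We reverse all the orientations used there, so that $\sF_i$ points upward.  Its 2-morphisms are then spanned by diagrams as in the Young scheme, except that all weights are allowed and strands may carry dots.  A dot has degree $2$ and $\sigma_{ij}$ has degree $-\langle h_i,\alpha_j \rangle$.  With outer label $\lambda$ and $m = \langle h_i,\lambda \rangle$, the degree of $\eta_i$ and $\zeta'_i$ is $1-m$, and that of $\eta'_i$ and $\zeta_i$ is $1+m$.  Besides isotopy, the defining relations are the following, all of them homogeneous.
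\begin{enumerate}[label=(U\arabic*)]
  \item A dot slides through a crossing of $\sE_i\sE_j$, with an error term $\pm\id$ if $i=j$.
  \item The double crossing on $\sE_i\sE_j$ is zero if $i=j$, a sum of two dots if $|i-j|=1$, and the identity otherwise.
  \item The braid relation holds on $\sE_i\sE_j\sE_k$, with an error term $\pm\id$ if $i=k$ and $|i-j|=1$.
  \item For $i \ne j$, the crossings $\rho_{ij}$ and $\tau_{ij}$ are mutually inverse.
  \item A circle with $r \ge 0$ dots is zero if its degree is negative, and the identity if its degree is zero.
  \item A curl on a strand is a certain combination of dotted strands and dotted circles.
  \item With superscripts counting dots, we have
    \begin{align*}
      \id_{\sE_i\sF_i1_\lambda} &= -\rho_{ii} \circ \tau_{ii} + \textstyle\sum_{a+b+c=m-1} \eta_i^{(a)} \circ \theta_b \circ \zeta_i'^{(c)}, \\
      \id_{\sF_i\sE_i1_\lambda} &= -\tau_{ii} \circ \rho_{ii} + \textstyle\sum_{a+b+c=-m-1} \eta_i'^{(a)} \circ \theta'_b \circ \zeta_i^{(c)}.
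    \end{align*}
    Here $a,b,c \ge 0$, and $\theta_b,\theta'_b \in \End(1_\lambda)$ are the fake bubbles of degree $2b$, with $\theta_0 = \theta'_0 = \id$.
\end{enumerate}
Let $\sU^\trunc$ be the quotient of $\sU$ by the 2-morphisms $\id_{1_\lambda}$, $\lambda \notin \cP$, that is, by the inadmissible diagrams.  Let $\sU_0$ consist of its unshifted 1-morphisms and its 2-morphisms of degree zero.

\begin{theo} \label{theo:U}
  Sending each diagram to itself, which in the conventions of \cite{CL15} means reversing its orientation, gives an equivalence $\sA \to \sU_0$.
\end{theo}

\begin{proof}
  By \eqref{eq:weights} and Lemma~\ref{lem:adm}\ref{adm:cross}, the degree of an admissible diagram is twice its number of dots.  In particular it is nonnegative.  So $\sU_0$ is presented by the undotted admissible diagrams, modulo those relations that have degree zero and admissible source and target, with their inadmissible terms erased.

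  We list these using Lemma~\ref{lem:adm}.  Relation (U1) has inadmissible source if $i=j$, and has a dot in every term otherwise.  Relations (U2)--(U4) contribute only for pairwise distant colors, where they are \eqref{A:cox}, rotated by a half turn, and \eqref{A:mixed}.  A circle has degree $2r + 2(1 \mp m)$ with $|m| \le 1$, so (U5) is \eqref{A:circle}.  A curl on an admissible strand has degree $2-2+2 = 2$, so (U6) contributes nothing.  In (U7), an admissible source forces $m=1$ in the first line and $m=-1$ in the second.  The crossings vanish, and what remains is \eqref{A:saddle}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The 2-category \texorpdfstring{$\sH^\trunc$}{Htr}} \label{sec:H}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Definition}

We follow \cite[\S\S5.1--5.2]{QSY18}, where $\sF$ and $\sE$ are called $\mathsf{Q}_+$ and $\mathsf{Q}_-$.  Let $\sH'$ be the 2-category of admissible diagrams in the Heisenberg scheme, modulo the relations \eqref{A:cox} with the colors erased, and
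\begin{gather}
  \rho \circ \tau + \eta \circ \zeta' = \id_{\sE\sF}, \qquad \tau \circ \rho = \id_{\sF\sE}, \label{H:mackey} \\
  \zeta' \circ \eta = \id, \qquad (\zeta'\sF) \circ (\sE\sigma) \circ (\eta\sF) = 0. \label{H:curl}
\end{gather}

The objects of its idempotent completion $\sH^\trunc$ are sums of pairs $(n,e)$, where $e$ is an idempotent of the commutative algebra $\End(1_n)$.  A 1-morphism $(n,e) \to (m,e')$ is a pair $(W,\beta)$, where $W \colon n \to m$ is a sum of words and $\beta \in \End(W)$ is an idempotent with $e'\beta e = \beta$.  The 2-morphisms $(W,\beta) \to (W',\beta')$ are the elements of $\beta' \circ \Hom(W,W') \circ \beta$.  If $e$ is a finite sum of orthogonal idempotents $e_k$, then the row and the column with entries $(1_n,e_k)$ give an equivalence
\begin{equation} \label{eq:split}
  (n,e) \simeq \textstyle\bigoplus_k (n,e_k).
\end{equation}

Put $X_n = \sF^n 1_0$.  Permutation diagrams, with strands numbered from the right, give a homomorphism $A_n \to \End(X_n)$.  Let $u_n \colon 1_n \to X_nX_n^*$ consist of $n$ nested cups $\eta'$, and let $p_n \colon X_nX_n^* \to 1_n$ consist of $n$ nested caps $\zeta$.  For $z$ in the center of $A_n$, set
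\[
  \epsilon(z) = \tfrac{1}{n!}\, p_n \circ (zX_n^*) \circ u_n \in \End(1_n).
\]
Write $\epsilon_\lambda = \epsilon(e_\lambda)$, $\epsilon_n = \epsilon(1)$ and $\delta_n = \id - \epsilon_n$.  Then $\sH_\epsilon$ is the full sub-2-category of $\sH^\trunc$ on the sums of objects $(n,e)$ with $e\epsilon_n = e$.  Replacing $\epsilon_n$ by $\delta_n$ defines $\sH_\delta$.

\subsection{Action on modules for symmetric groups}

By \cite[\S3.3]{Kho14}, there is a 2-functor $\bF$ from $\sH'$ to linear categories that sends $n$ to the category of finite-dimensional $A_n$-modules, $\sF$ to induction, and $\sE$ to restriction.  (Its existence amounts to Frobenius reciprocity and the Mackey formula.)  For $v$ in an $A_n$-module, the generators act by
\begin{gather*}
  \sigma(a \otimes v) = as_{n+1} \otimes v, \qquad
  \eta(v) = 1 \otimes v, \qquad
  \zeta(a \otimes v) = av, \\
  \eta'(v) = \sum_{g \in S_n/S_{n-1}} g \otimes g^{-1}v, \qquad
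  \zeta'(g \otimes v) =
  \begin{cases}
    gv & \text{if } g \in S_n, \\
    0 & \text{if } g \in S_{n+1} \setminus S_n.
  \end{cases}
\end{gather*}
Thus $u_n$ acts by $v \mapsto \sum_{g \in S_n} g \otimes g^{-1}v$, and so
\begin{equation} \label{eq:eps-acts}
  \epsilon(z) \text{ acts by } v \mapsto \tfrac{1}{n!} \textstyle\sum_{g \in S_n} gzg^{-1}v = zv.
\end{equation}
We extend $\bF$ to $\sH^\trunc$ by taking images of idempotents, and we write $PM$ for the result of applying a 1-morphism $P$ to a module $M$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to the vacuum} \label{sec:vacuum}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, $\sC$ is either $\sA$ or $\sH'$.  Apart from isotopy and the equality $\sE_i1_o = 0$, we need only the following two properties of $\sC$.  The symbol $[i=j]$ is $1$ if $i=j$ and $0$ otherwise.

\begin{lem} \label{lem:common}
  The following hold in $\sC$.
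  \begin{enumerate}
    \item \label{common:mackey} We have $\id_{\sE_i\sF_j} = \rho_{ij} \circ \tau_{ij} + [i=j]\, \eta_i \circ \zeta'_i$.
    \item \label{common:trace} If $g \colon \sF_iX \to \sF_iX'$ is a permutation diagram, then its left closure $(\zeta'_iX') \circ (\sE_ig) \circ (\eta_iX)$ is zero or a permutation diagram.
  \end{enumerate}
\end{lem}

\begin{proof}
  In $\sH'$, part \ref{common:mackey} is \eqref{H:mackey}.  Part \ref{common:trace} follows from \eqref{H:curl}, since $S_{n+1} = S_n \sqcup S_ns_nS_n$.

  In $\sA$, by Lemma~\ref{lem:adm}, part \ref{common:mackey} is \eqref{A:saddle} if $i=j$, reads $0=0$ if $|i-j|=1$, and is \eqref{A:mixed} otherwise.  For \ref{common:trace}, we may assume that $g$ is admissible.  Strands of color $i$ do not cross one another, so the underlying permutation fixes the leftmost point.  By Tits' theorem \cite[Theorem~3.3.1]{BB05}, any product of simple transpositions can be made reduced by commutation moves, braid moves and deletions of squares.  By Lemma~\ref{lem:adm}, each such move on an admissible diagram is an isotopy or an instance of \eqref{A:cox}, and it preserves admissibility.  Hence $g = \sF_ig'$ for a permutation diagram $g'$, and its closure is $g'$ by \eqref{A:circle}.
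\end{proof}

\begin{prop} \label{prop:vacuum}
  The algebra $\End_\sC(1_o)$ is spanned by the identity.
\end{prop}

\begin{proof}
  In this proof, $W$ and $W'$ denote words with rightmost label $o$, and $X$ and $X'$ denote such words with all letters upward.  We define subspaces of \emph{normal} 2-morphisms $X \to W$ by recursion on the length of $W$, imitating induction and restriction:
  \begin{itemize}
    \item those with target $1_o$ are the multiples of $\id_{1_o}$;
    \item those with target $\sF_iW$ are spanned by the $(\sF_if) \circ g$, where $f \colon X' \to W$ is normal and $g \colon X \to \sF_iX'$ is a permutation diagram;
    \item those with target $\sE_iW$ are the $(\sE_if) \circ (\eta_iX)$, where $f \colon \sF_iX \to W$ is normal.
  \end{itemize}
  In particular, $\id_X$ and all permutation diagrams $X \to X'$ are normal.  Call $\alpha \colon W \to W'$ \emph{good} if $\alpha \circ f$ is normal for every normal $f$ with target $W$.  We will show that every $\alpha$ is good.  Taking $f = \id_{1_o}$ then proves the proposition.

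  Good 2-morphisms are closed under linear combinations and vertical composition.  By the recursion, they are also closed under adding a strand on the left.  So it suffices to treat $\gamma W$ for each of the five generators $\gamma$.  Below, $f$ is normal and $g$ is a permutation diagram.

  The normal 2-morphisms into $\sF_i\sF_jW$ are spanned by the $(\sF_i\sF_jf) \circ g$.  The interchange law gives
  \[
    (\sigma_{ij}W) \circ (\sF_i\sF_jf) \circ g = (\sF_j\sF_if) \circ (\sigma_{ij}X') \circ g,
    \qquad
    (\eta_iW) \circ f = (\sE_i\sF_if) \circ (\eta_iX).
  \]
  So $\sigma_{ij}W$ and $\eta_iW$ are good.  Normal 2-morphisms are built from these two generators, so they are themselves good.  In particular, $f \circ g$ is always normal.

  Next, composing the two caps with the spanning normal 2-morphisms gives
  \begin{align*}
    (\zeta_iW) \circ (\sF_i\sE_if) \circ (\sF_i\eta_iX') \circ g &= f \circ g, \\
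    (\zeta'_iW) \circ (\sE_i\sF_if) \circ (\sE_ig) \circ (\eta_iX) &= f \circ (\zeta'_iX') \circ (\sE_ig) \circ (\eta_iX).
  \end{align*}
  Both results are normal, the second by Lemma~\ref{lem:common}\ref{common:trace}.  So $\zeta_iW$ and $\zeta'_iW$ are good, and by \eqref{eq:rho} so is $\rho_{ij}W$.

  Finally, bending the lower left endpoint in Lemma~\ref{lem:common}\ref{common:mackey} up to the top gives
  \[
    \eta'_i\sF_j = (\sF_i\rho_{ij}) \circ (\sigma_{ji}\sE_i) \circ (\sF_j\eta'_i) + [i=j]\, \sF_i\eta_i.
  \]
  Since $\eta'_i1_o = 0$, induction on the length of $X$ shows that $\eta'_iX$ is good.  For normal $f \colon X \to W$, it follows that $(\eta'_iW) \circ f = (\sF_i\sE_if) \circ (\eta'_iX) \circ \id_X$ is normal.  So $\eta'_iW$ is good.
\end{proof}

\begin{prop} \label{prop:criterion}
  Let $\bG \colon \sC \to \sD$ be a 2-functor such that $\End_\sD(1_{\bG(o)})$ is one-dimensional.  If $W = Y1_oZ$ is a word passing through the vacuum, then
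  \[
    \bG \colon \Hom(W,W') \to \Hom(\bG W,\bG W')
  \]
  is bijective for every 1-morphism $W'$ parallel to $W$.
\end{prop}

\begin{proof}
  Adjunction gives $\Hom(Y1_oZ,W') \cong \Hom(1_o,Y^*W'Z^*)$, and 2-functors preserve adjunctions.  So we may assume that $W = 1_o$ and that $W'$ is a word from $o$ to $o$.

  We induct on the number of pairs of letters of $W'$ consisting of an $\sE$ somewhere to the left of an $\sF$.  If there are none, then either $W'$ ends in some $\sE_i1_o$ and is zero, or $W' = 1_o$ and Proposition~\ref{prop:vacuum} applies.  Otherwise $W' = U\sE_i\sF_jU'$.  By Lemma~\ref{lem:common}\ref{common:mackey}, this is a retract of $U\sF_j\sE_iU' \oplus UU'$, where the second summand is present only if $i=j$.  Both summands have fewer such pairs.  The map in question is natural in $W'$, so its bijectivity passes to direct sums and retracts.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
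\section{The equivalence between \texorpdfstring{$\sA$ and $\sH_\epsilon$}{A and H}} \label{sec:equiv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The structure of \texorpdfstring{$\sH_\epsilon$}{H}}

Since $\bF(0)$ is the category of finite-dimensional vector spaces, Proposition~\ref{prop:criterion} applies to $\bF$.

\begin{prop} \label{prop:H}
  \leavevmode
  \begin{enumerate}
    \item \label{H:central} Each $\epsilon_n$ is idempotent, and $\epsilon_mW = W\epsilon_n$ for every word $W \colon n \to m$.  Consequently $\sH^\trunc \simeq \sH_\epsilon \oplus \sH_\delta$.
    \item \label{H:ff} The 2-functor $\bF$ is bijective on all 2-morphism spaces of $\sH_\epsilon$.
    \item \label{H:objects} The $\epsilon_\lambda$, $\lambda \vdash n$, are orthogonal idempotents with sum $\epsilon_n$.  Every object of $\sH_\epsilon$ is equivalent to a sum of objects $[\lambda] := (|\lambda|,\epsilon_\lambda)$.
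    \item \label{H:eval} For 1-morphisms $P,P' \colon [\lambda] \to [\mu]$, the module $PV_\lambda$ is a sum of copies of $V_\mu$, and evaluation at $V_\lambda$ is a bijection $\Hom(P,P') \to \Hom_{A_{|\mu|}}(PV_\lambda,P'V_\lambda)$.
  \end{enumerate}
\end{prop}

\begin{proof}
  \ref{H:central} By \eqref{eq:eps-acts}, the 2-morphisms $(\epsilon_mW) \circ (Wp_n)$ and $Wp_n$ have the same image under $\bF$.  Their source $WX_nX_n^*$ passes through the vacuum, so they are equal.  Hence $\epsilon_mW\epsilon(z) = W\epsilon(z)$.  Taking $W = 1_n$ gives $\epsilon_n\epsilon(z) = \epsilon(z)$, so $\epsilon_n$ is idempotent.  Taking $z=1$ gives $\epsilon_mW\epsilon_n = W\epsilon_n$, and the same argument with $p_mW$ gives $\epsilon_mW\epsilon_n = \epsilon_mW$.  It follows that all 1-morphisms between $\sH_\epsilon$ and $\sH_\delta$ are zero.  By \eqref{eq:split}, we have $(n,e) \simeq (n,e\epsilon_n) \oplus (n,e\delta_n)$.

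  \ref{H:ff} If $(W,\beta)$ is a 1-morphism of $\sH_\epsilon$ with source $(n,e)$, then
  \[
    \beta = \beta \circ (W\epsilon_n) = \tfrac{1}{n!}\, \beta \circ (Wp_n) \circ (Wu_n).
  \]
  So $(W,\beta)$ is a retract of $WX_nX_n^*$ in the Karoubi envelope of the morphism category.  The bijectivity in Proposition~\ref{prop:criterion} passes to sums and retracts in both variables.

  \ref{H:objects} By \ref{H:ff}, $\bF$ identifies the algebra $\epsilon_n\End(1_n)$ with the endomorphisms of the identity functor on $A_n$-modules, that is, with the center of $A_n$.  By \eqref{eq:eps-acts}, the inverse is $z \mapsto \epsilon(z)$.  So the $\epsilon_\lambda$ are the primitive idempotents of this algebra, and \eqref{eq:split} applies.

  \ref{H:eval} By \eqref{eq:eps-acts}, the functors $\bF(P)$ and $\bF(P')$ kill every simple module other than $V_\lambda$ and take values in sums of copies of $V_\mu$.  Since $A_{|\lambda|}$ is split semisimple, a natural transformation between them amounts to a homomorphism $PV_\lambda \to P'V_\lambda$.  Now use \ref{H:ff}.
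\end{proof}

\subsection{Construction of the 2-functor}

Let $D$ be an admissible diagram in the Young scheme.  Define $\ol{D}$ by forgetting the colors and, in each region labeled $\nu$, changing the label to $|\nu|$ and inserting $\epsilon_\nu$.  Applied to an identity diagram, this turns an admissible word $W \colon \lambda \to \mu$ into a 1-morphism $\ol{W} \colon [\lambda] \to [\mu]$ of $\sH_\epsilon$.  As the $\epsilon_\nu$ are idempotent, the operation respects both compositions.

For each admissible one-letter word $W \colon \lambda \to \mu$, use \eqref{eq:branching} to choose an isomorphism
\[
  \phi_W \colon \ol{W}V_\lambda \to V_\mu.
\]
Extend this to all admissible words by $\phi_{1_\lambda} = \id$ and $\phi_{UW} = \phi_U \circ \ol{U}(\phi_W)$.  For admissible words $W,W' \colon \lambda \to \mu$, Proposition~\ref{prop:H}\ref{H:eval} provides a unique 2-morphism
\[
  c_{W',W} \colon \ol{W} \to \ol{W'} \quad \text{acting on $V_\lambda$ as } \phi_{W'}^{-1} \circ \phi_W.
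\]

\begin{lem} \label{lem:S}
  There is a 2-functor $\bS \colon \sA \to \sH_\epsilon$ such that $\bS(\lambda) = [\lambda]$, $\bS(W) = \ol{W}$ for every admissible word $W$, and $\bS(D) = c_{W',W}$ for every admissible diagram $D \colon W \to W'$.
\end{lem}

\begin{proof}
  Send inadmissible words and diagrams to zero.  Admissibility is invariant under isotopy, and a composite is admissible exactly when its factors are.  Clearly $c_{W,W} = \id$ and $c_{W'',W'} \circ c_{W',W} = c_{W'',W}$.  By the naturality of $\bF(c_{U',U})$, the horizontal composite $c_{U',U}\,c_{W',W}$ acts on $V_\lambda$ as
  \[
    \ol{U'}(\phi_{W'}^{-1}) \circ \phi_{U'}^{-1} \circ \phi_U \circ \ol{U}(\phi_W) = \phi_{U'W'}^{-1} \circ \phi_{UW},
  \]
  so it equals $c_{U'W',UW}$.  Thus $\bS$ respects both compositions.  By Lemma~\ref{lem:adm}\ref{adm:rel}, each defining relation of $\sA$ equates two diagrams with the same boundary that are both admissible or both inadmissible.  They therefore have the same image.
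\end{proof}

\begin{theo} \label{theo:main}
  For any choice of the isomorphisms $\phi$, the 2-functor $\bS$ is an equivalence.  Hence $\sU_0 \simeq \sA \simeq \sH_\epsilon$.
\end{theo}

\begin{proof}
  By Proposition~\ref{prop:H}\ref{H:objects}, every object of $\sH_\epsilon$ is equivalent to one in the image.

  Let $P \colon [\lambda] \to [\mu]$ be a 1-morphism, with $PV_\lambda \cong V_\mu^{\oplus r}$.  Young's lattice is connected, so there is an admissible word $W \colon \lambda \to \mu$.  Then $\ol{W}V_\lambda \cong V_\mu$, and $P \cong \bS(W^{\oplus r})$ by Proposition~\ref{prop:H}\ref{H:eval}.

  The same statement shows that $\End(1_{[\varnothing]}) = \Q$, so Proposition~\ref{prop:criterion} applies to $\bS$.  Given $\lambda \in \cP$, choose an admissible word $X \colon \varnothing \to \lambda$ with all letters upward.  By \eqref{A:saddle} and \eqref{A:circle}, we have $1_\lambda \cong XX^*$ in $\sA$.  So every word $W1_\lambda$ is isomorphic to a word $WXX^*$ passing through the vacuum, and $\bS$ is bijective on all 2-morphism spaces.
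\end{proof}

\subsection{Explicit formulas}

It remains to see that one choice of $\phi$ yields the 2-functor of \cite{QSY18}.  In Young's seminormal form \cite[\S3]{Ram97}, $V_\lambda$ has a basis $v_T$ indexed by the standard tableaux of shape $\lambda$, with
\begin{equation} \label{eq:seminormal}
  s_kv_T = \tfrac{1}{r}\, v_T + \left(1 + \tfrac{1}{r}\right) v_{s_kT}.
\end{equation}
Here $r$ is the content of the box of $T$ containing $k+1$ minus that of the box containing $k$, and $v_{s_kT} = 0$ if $s_kT$ is not standard.  For $\lambda \vdash n$ and $\mu = \lambda \boxplus i$, writing $n+1$ in the new box defines an isomorphism of $A_n$-modules $\iota \colon V_\lambda \to e_\lambda V_\mu$.  We choose
\begin{equation} \label{eq:choice}
  \phi_{\sF_i1_\lambda}(a \otimes v) = a\,\iota(v),
  \qquad
  \phi_{\sE_i1_\mu} = \kappa\,\iota^{-1},
  \qquad \text{where } \kappa = \frac{d_\mu}{(n+1)d_\lambda}.
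\end{equation}
Both are nonzero maps between simple modules, hence isomorphisms.

\begin{prop} \label{prop:formulas}
  With the choice \eqref{eq:choice}, the images of the admissible crossings, and of the cups and caps separating $\lambda$ from $\mu = \lambda \boxplus i$, are
  \[
    \bS(\sigma_{ij}) = \frac{i-j}{i-j-1}\, \ol{\sigma_{ij}}, \quad
    \bS(\zeta_i) = \kappa\, \ol{\zeta_i}, \quad
    \bS(\eta_i) = \kappa^{-1}\, \ol{\eta_i}, \quad
    \bS(\zeta'_i) = \ol{\zeta'_i}, \quad
    \bS(\eta'_i) = \ol{\eta'_i}.
  \]
  These are the values prescribed in \cite[\S6.1]{QSY18}, so $\bS$ is the 2-functor defined there.
\end{prop}

\begin{proof}
  For an admissible diagram $D \colon W \to W'$, the map $\phi_{W'} \circ \ol{D} \circ \phi_W^{-1}$ is an endomorphism of a simple module, hence a scalar $x(D)$.  We have $\ol{D} = x(D)\bS(D)$, and $x$ is multiplicative under both compositions.  Straightening a zigzag gives $x(\eta_i)x(\zeta_i) = 1 = x(\eta'_i)x(\zeta'_i)$.  So only three scalars are needed, and each can be read off from one vector.

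  Let $0 \ne v \in V_\lambda$.  The vector $e_\mu \otimes \iota(v)$ is sent to $\iota(v)$ by $\ol{\zeta_i}$ and to $\kappa\,\iota(v)$ by $\phi_{\sF_i\sE_i1_\mu}$.  Hence $x(\zeta_i) = \kappa^{-1}$.

  The vector $e_\mu \otimes v$ is sent to $\kappa v$ by $\phi_{\sE_i\sF_i1_\lambda}$.  Since $\chi_\lambda$ occurs once in the restriction of $\chi_\mu$, it is sent by $\ol{\zeta'_i}$ to
  \[
    \frac{d_\mu}{(n+1)!} \sum_{g \in S_n} \chi_\mu(g^{-1})gv = \frac{d_\mu}{(n+1)!} \cdot \frac{n!}{d_\lambda}\, v = \kappa v.
  \]
  Hence $x(\zeta'_i) = 1$.

  For $\sigma_{ij}1_\lambda$, let $\nu = \lambda \boxplus j \boxplus i$.  Take a standard tableau $R$ of shape $\lambda$, and extend it to $T$ by adding the box of content $j$ and then the box of content $i$.  The vector $e_\nu e_{\lambda \boxplus j} \otimes v_R$ is sent to $v_T$ by $\phi_{\sF_i\sF_j1_\lambda}$.  Its image under $\ol{\sigma_{ij}}$ is $e_\nu e_{\lambda \boxplus j}s_{n+1}e_{\lambda \boxplus i} \otimes v_R$.  By \eqref{eq:seminormal}, $\phi_{\sF_j\sF_i1_\lambda}$ sends this to
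  \[
    e_{\lambda \boxplus j}\, s_{n+1}\, v_{s_{n+1}T} = \left(1 + \tfrac{1}{j-i}\right) v_T.
  \]
  Hence $x(\sigma_{ij}) = \frac{i-j-1}{i-j}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to Grothendieck groups} \label{sec:K}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We finish by recovering \cite[Theorem~4.11 and Corollary~6.8]{QSY18}.  Let $K$ denote the split Grothendieck group over $\Q$, applied to each morphism category.  Let $\cA$ be the additive category generated by the objects $\lambda \in \cP$, with morphism spaces $\Hom_\Q(\Q s_\lambda,\Q s_\mu)$, where $s_\lambda$ is a Schur function.

\begin{cor}
  We have $K(\sA) \cong \cA$ and $\sH^\trunc \simeq \bigoplus_{r \in \N} \sA$.  Hence $K(\sH^\trunc) \simeq \bigoplus_{r \in \N} \cA$.
\end{cor}

\begin{proof}
  By Theorem~\ref{theo:main} and Proposition~\ref{prop:H}\ref{H:eval}, the category $\sA(\lambda,\mu)$ is equivalent to that of finite-dimensional vector spaces, with every admissible word corresponding to a line.  Sending the class of such a word to the map $s_\lambda \mapsto s_\mu$ gives $K(\sA) \cong \cA$.

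  By Proposition~\ref{prop:H}\ref{H:central}, the 2-morphisms $\alpha\epsilon_n$ form an ideal of $\sH'$, and $\sH_\delta$ is equivalent to the idempotent completion of the quotient.  This ideal is generated by $\epsilon_0 = \id_{1_0}$, because each $\epsilon_n$ has a region labeled $0$.  So the quotient is obtained by forbidding the label $0$ as well, and subtracting $1$ from all labels identifies it with $\sH'$.  Therefore $\sH^\trunc \simeq \sH_\epsilon \oplus \sH_\delta \simeq \sA \oplus \sH^\trunc$.  Now iterate.  After $n+1$ steps, an object $(n,e)$ has no component in the remaining copy of $\sH^\trunc$, so the copies of $\sA$ exhaust $\sH^\trunc$.
\end{proof}

\end{document}
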